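\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\pr}{\mathrm{Prob}}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\title{\bf Stationary probabilities of constrained random walks.\\
A short proof of undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{{\bf Keywords:} counter machine, stationary distribution, mean drift.}

\begin{abstract}
We consider constrained homogeneous random walks in $\Z^d$. Gamarnik proved
that no algorithm can compare the stationary probability of the origin with a
given rational number, even when a linear Lyapunov function is supplied. We
give a shorter proof, in which the Lyapunov function itself yields this
probability. A counter machine is turned into a walk by three rules, with no
auxiliary coordinates. Since the mean drift vanishes in equilibrium, the walk
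satisfies $\pi(0)=\frac14+\frac12\pi(H)$, where $H$ is the set of halting
states, and the theorem follows. Two variants of the walk give the
undecidability of large deviation rates, and the main theorem for walks in which
all states of $\Z^d$ communicate.
\end{abstract}

\section{Introduction}\label{intro}
A constrained homogeneous random walk is a Markov chain on $\Z^d$ that moves
between neighboring points, with a step distribution depending only on which
coordinates are positive. Many Markovian queueing networks have this form. The
general theory, and in particular the use of Lyapunov functions to prove
positive recurrence, is presented by Fayolle, Malyshev and Menshikov
\cite{fmm}.

Gamarnik \cite{stability} showed that these walks can simulate counter
machines, and deduced that their stability is undecidable. Results of the same
kind were later proved by Gamarnik and Katz \cite{gk} for deterministic
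queueing networks with buffer priorities, and by Baeumer and Kresin \cite{bk}
for Hawkes processes with inhibition. In \cite{source}, published as
\cite{journal}, Gamarnik turned to walks that are known to be stable. He proved
that the inequality $\pi(0)\le r$ for the stationary distribution $\pi$ is
undecidable even if a linear Lyapunov function is part of the input. Related
obstacles to exact computation in other probabilistic models were found by
Abdulla, Ben Henda and Mayr \cite{abm} and by Kaminski and Katoen \cite{kk}.

\section{Our results}\label{results}
We give a simpler proof of the main result of \cite{source}, Theorem~2 there.
Gamarnik's argument is the only earlier proof known to us, and our comparisons
refer to its text in \cite{source}.

That argument simulates a counter machine for a random time and then drives the
walk back to the origin. It finds $\pi(0)$ from the exact distribution of the
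return time. To make this distribution explicit, the machine is put in a form
in which it halts in its initial configuration, and the walk is given two
auxiliary coordinates. One is a Bernoulli switch. The other pads the norm so
that it grows by one at every simulated step, and has to be split in two to
keep the jumps of unit size. The return time is computed in the halting and in
the non-halting case. A further computation supplies the Lyapunov function.

In our proof the Lyapunov computation is the only one. We let the probability
of aborting the simulation depend on the current instruction, in such a way
that the drift of a linear function equals $-1$ everywhere except at the origin
and at the halting states. The drift has mean zero under $\pi$, and this gives
the formula for $\pi(0)$ at once. The normal form, the switch, the padding and
the return time distributions are no longer needed.

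We keep two ideas of Gamarnik: the encoding of machine states by unit vectors
\cite{stability}, and the random interruption of the simulation, after which
the coordinates are emptied in order \cite{source}. The vanishing of the mean
drift is a standard tool in the performance analysis of queueing networks and
other Markov processes; see \cite{bpt}, \cite{kumar}, \cite{gz}. What we add is
the choice of probabilities that lets this identity detect halting.

Sections \ref{model} and \ref{machines} contain the definitions and the
textbook facts that we use. The main theorem is proved in Section \ref{main}.
The next two sections are supplements on which that proof does not depend.
Section \ref{ld} recovers the result of \cite{source} on large deviation rates,
and Section \ref{strict} extends the main theorem to a stricter notion of
irreducibility than the one used in \cite{source}. Section \ref{conclusions}
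concludes.

\section{Constrained random walks. Drift and stationary distribution}\label{model}
For $q\in\Z^d$ let $\Lambda(q)=\{i:q_i>0\}$. A \emph{constrained homogeneous
random walk} $Q(t)$, $t=0,1,\ldots$, is specified by a probability distribution
$p(\Lambda,\cdot)$ on $\{-1,0,1\}^d$ for each $\Lambda\subset\{1,\ldots,d\}$.
From $q$ it moves to $q+\Delta$ with probability $p(\Lambda(q),\Delta)$. We
require $p(\Lambda,\Delta)=0$ whenever $\Delta_i=-1$ for some $i\notin\Lambda$.
All our transition probabilities are rational, so that a walk is a finite input.

As in \cite{source}, a walk is called \emph{irreducible} if the origin is
accessible from every state. For $w\in\mathbb{R}_+^d$, the \emph{drift} of the
function $w^Tq$ is
\[
D(q)=\sum_{\Delta}(w^T\Delta)\,p(\Lambda(q),\Delta).
\]
We call $w^Tq$ a \emph{linear Lyapunov function} if for some $\gamma>0$
\begin{equation}\label{lyap}
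D(q)\le-\gamma\qquad\text{for all }q\ne0 .
\end{equation}
An \emph{excursion} is the path of the walk from $Q(0)=0$ up to its first
return to $0$. The next statement combines Foster's criterion \cite{foster}
with the cycle formula for the stationary distribution; see
\cite[Chapters 3 and 5]{bremaud}. They are applied to the states accessible
from $0$, which form the only closed communicating class.

\begin{theorem}\label{foster}
An irreducible walk satisfying (\ref{lyap}) has a unique stationary
distribution $\pi$. Moreover $\pi(0)>0$, and for every set $A$ of nonzero
states
\begin{equation}\label{cycle}
\pi(A)=\pi(0)\,E[\text{number of visits to $A$ in an excursion}].
\end{equation}
In particular, $\pi(A)>0$ if and only if $A$ is accessible from $0$.
\end{theorem}

In equilibrium the drift has mean zero:
\begin{equation}\label{balance}
\sum_q\pi(q)D(q)=0 .
\end{equation}
Indeed, let $Q(0)$, and hence $Q(1)$, have distribution $\pi$. The variable
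$\min(w^TQ(1),n)-\min(w^TQ(0),n)$ has mean zero and absolute value at most
$\sum_iw_i$. Letting $n\to\infty$ gives (\ref{balance}) by bounded convergence.

\section{Counter machines and the halting problem}\label{machines}
A \emph{counter machine} has states $1,\ldots,m$ and two counters, whose
contents form a vector $z\in\Z^2$. For each state $k<m$ and each of the four
possible sets of positive counters, it has one \emph{instruction} $(j,\delta)$,
where
\[
j\in\{1,\ldots,m\},\qquad \delta\in\{(0,0),(\pm1,0),(0,\pm1)\},
\]
and $\delta$ does not decrease an empty counter. The instruction changes the
configuration $(k,z)$ to $(j,z+\delta)$. The \emph{run} of the machine is the
sequence of configurations obtained in this way from $(1,(0,0))$. If the run
reaches state $m$, it ends there and the machine is said to \emph{halt}.

\begin{theorem}[Minsky {\cite[Chapter 14]{minsky}}]\label{halting}
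No algorithm decides whether a given counter machine halts.
\end{theorem}

Starting with empty counters is no restriction, since an input can be loaded by
an initial sequence of increments.

\section{The stationary probability of the origin. The undecidability result}\label{main}
The idea is as follows. The state of the machine is marked by a token of
weight $3$, and each unit in a counter has weight $1$. Whenever an instruction
changes the total content of the counters by $\sigma$, we destroy the token
with probability $(1+\sigma)/3$. The expected change of weight is then $-1$,
whatever the instruction. Once the token is gone, the counters are emptied one
unit at a time, so the change is again $-1$. Away from the origin only the
halting state has a different drift, and (\ref{balance}) reveals whether it is
ever visited.

\begin{theorem}[Gamarnik \cite{source}]\label{mainthm}
There is no algorithm which takes an irreducible constrained homogeneous random
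walk, a vector $w\in\mathbb{R}_+^d$ satisfying (\ref{lyap}) and a rational
$r\in[0,1]$, and decides whether $\pi(0)\le r$.
\end{theorem}

\noindent{\bf Remark.} The proof uses only $r=1/4$, $w=(3,\ldots,3,1,1)$ and
transition probabilities in $\{0,\frac13,\frac23,1\}$.

\medskip\noindent{\it Proof of Theorem \ref{mainthm}:}
Given a machine with $m$ states, put $d=m+2$ and let $e_1,\ldots,e_d$ be the
unit vectors. We call the first $m$ coordinates \emph{control coordinates}. The
last two hold the counters, and we regard $z$ and $\delta$ as vectors supported
on these two. The configuration $(k,z)$ is encoded by the point $e_k+z$.

For $q\ne0$ let $k=k(q)$ be the smallest index with $q_k>0$. The step $\Delta$
from $q$ is chosen by the following rules.
\begin{enumerate}
\item If $q=0$, then $\Delta=e_1$.
\item If $k\ge m$, then $\Delta=-e_k$.
\item If $k<m$, let $(j,\delta)$ be the instruction for state $k$ and the
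counters of $q$, and let $\sigma\in\{-1,0,1\}$ be the sum of the entries of
$\delta$. Then
\[
\Delta=\begin{cases}
\delta-e_k+e_j&\text{with probability }(2-\sigma)/3\quad\text{(continue)},\\
\delta-e_k&\text{with probability }(1+\sigma)/3\quad\text{(abort)}.
\end{cases}
\]
\end{enumerate}
The rules depend only on $\Lambda(q)$, their steps lie in $\{-1,0,1\}^d$, and
they decrease only positive coordinates. So they define a constrained
homogeneous random walk on all of $\Z^d$, and it is computable from the
machine. Let $w=(3,\ldots,3,1,1)$ and $H=\{q\neq0:k(q)=m\}$.

\begin{prop}\label{identity}
This walk is irreducible and satisfies (\ref{lyap}). Its stationary
distribution obeys
\begin{equation}\label{key}
\pi(0)=\frac14+\frac12\,\pi(H),
\end{equation}
and $\pi(H)>0$ if and only if the machine halts.
\end{prop}

By the proposition, $\pi(0)\le1/4$ exactly when the machine does not halt. An
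algorithm as in Theorem \ref{mainthm} would therefore contradict Theorem
\ref{halting}. \qed

\noindent{\it Proof of Proposition \ref{identity}:}
Under rule 3 the drift is $\sigma-3\cdot(1+\sigma)/3=-1$. Together with rules 1
and 2, this gives
\[
D(0)=3,\qquad D=-3\ \text{ on }H,\qquad D=-1\ \text{ everywhere else}.
\]
Thus (\ref{lyap}) holds with $\gamma=1$. In particular, from every $q\ne0$ some
step of positive probability lowers the positive integer $w^Tq$, so the origin
is accessible from $q$. Hence Theorem \ref{foster} applies, and (\ref{balance})
reads
\[
3\pi(0)-3\pi(H)-\bigl(1-\pi(0)-\pi(H)\bigr)=0 .
\]
This is (\ref{key}).

It remains to see when $H$ is accessible from $0$. An excursion first moves to
$e_1$, which encodes the initial configuration. As long as it takes the
``continue'' step, whose probability is at least $1/3$, it follows the encoded
run of the machine. After an ``abort'' step all control coordinates are zero,
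and rule 2 leads to the origin without meeting $H$. So $H$ is accessible from
$0$ exactly when the run reaches state $m$. By Theorem \ref{foster}, this
proves the last claim. \qed

\section{Large deviation rates. The undecidability result}\label{ld}
For $v\in\Z^d$ let $L_-(v)$ and $L_+(v)$ be the lower and upper limits of
$-n^{-1}\log\pi(nv)$ as $n\to\infty$, where $-\log0=+\infty$. (The displayed
definition in \cite{source} has no minus sign. We follow the interpretation
$\pi(nv)\approx e^{-L(v)n}$ given there.) The following is Theorem~3 of
\cite{source}. As in that paper, we add a coordinate that counts the simulated
steps.

\begin{theorem}\label{ldthm}
Given an irreducible walk, a vector $w$ satisfying (\ref{lyap}), a vector
$v\in\Z^d$ and a rational $r\in[0,1]$, each of the inequalities $L_-(v)\le r$
and $L_+(v)\le r$ is undecidable. This remains so on inputs with
$L_-(v)=L_+(v)$.
\end{theorem}

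\noindent{\it Proof:}
Put $d=m+3$ and $v=e_{m+3}$, with the counters still in coordinates $m+1$ and
$m+2$. Keep rules 1 and 2. In rule 3, add $v$ to both steps and give each of
them probability $1/2$. For $w=(6,\ldots,6,1,1,1)$ the drift is
$\sigma+1-3\le-1$ under rule 3, and at most $-1$ under rule 2. So (\ref{lyap})
holds, and irreducibility follows as before.

Let $N$ be the number of uses of rule 3 in an excursion. The last coordinate
rises to $N$ while a control coordinate is positive, and falls only when all
other coordinates are zero. Hence, for $n\ge1$, the excursion visits $nv$ once
if $N\ge n$ and not at all otherwise. By (\ref{cycle}),
\[
\pi(nv)=\pi(0)\,\pr\{N\ge n\}.
\]
If the machine halts, then $N$ is bounded and $L_\pm(v)=+\infty$. If it does
not, then $\pr\{N\ge n\}=2^{1-n}$ and $L_\pm(v)=\log2<1$. Take $r=1$ and apply
Theorem \ref{halting}. \qed

\section{Extension to walks in which all states communicate}\label{strict}
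Both in \cite{source} and in Section \ref{main}, some points of $\Z^d$ are not
accessible from the origin. The drift identity also handles walks without such
points. For these walks $H$ is visited whether or not the machine halts, so we
cancel the false visits against those of a mirror copy of the machine.

\begin{theorem}\label{strictthm}
Theorem \ref{mainthm} remains true for walks in which every point of $\Z^d$ is
accessible from every other point.
\end{theorem}

\noindent{\it Proof:}
Use control coordinates $1,\ldots,m,1',\ldots,m'$ of weight $3$ and two
counters of weight $1$. Let $u=(1,\ldots,1)$ and $W=w^Tu=6m+2$. Let $H$ and
$H'$ be the sets of states whose only positive control coordinate is $m$ and
$m'$, respectively. The rules are now these.
\begin{enumerate}
\item[(a)] At the origin, $\Delta=e_1$ or $\Delta=u$, each with probability
$1/2$.
\item[(b)] At a nonzero state with at most one positive control coordinate, use
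rules 2 and 3. If that coordinate is primed, the primed coordinates play the
role of $1,\ldots,m$. There is one exception: on $H'$ the step $-e_{m'}$ is
made with probability $1/5$, and otherwise the walk idles.
\item[(c)] At a state $q$ with two or more positive control coordinates, let
$a>1$ be the average of $w_i$ over $i\in\Lambda(q)$. With probability
$\epsilon=(a-1)/(a+W)\in(0,1)$ take $\Delta=u$. Otherwise take $\Delta=-e_i$,
with $i$ uniform in $\Lambda(q)$.
\end{enumerate}
Under (c) the drift is $\epsilon W-(1-\epsilon)a=-1$. Thus $D(0)=(3+W)/2$,
$D=-3$ on $H$, $D=-3/5$ on $H'$, and $D=-1$ elsewhere. So (\ref{lyap}) holds,
and the origin is accessible from every state as before.

From the origin the walk can reach $nu$ for every $n$. It can then descend by
(c) to any state with at least two positive control coordinates. A state $q$
with exactly one is reached from $q+e_i$, where $i$ is another control
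coordinate. A state $q$ with none is reached from $q+e_m$. Hence all states
communicate.

Let $K$ and $K'$ count the non-idle steps that an excursion makes from $H$ and
from $H'$. By (\ref{cycle}), $\pi(H)=\pi(0)E[K]$ and $\pi(H')/5=\pi(0)E[K']$.
In particular both means are finite. Now (\ref{balance}) becomes
\[
\frac{W+5}{2}\,\pi(0)=1+2\pi(H)-\frac25\pi(H')=1+2\pi(0)\,E[K-K'] .
\]
Deleting the idle steps on $H'$ does not change $K$ or $K'$, and gives an
excursion of the walk without the exception in (b). Away from the origin, that
walk is invariant under the exchange of primed and unprimed coordinates. The
exchange fixes $u$, so given that the first step is $u$, the variables $K$ and
$K'$ have the same mean. Given that the first step is $e_1$, the excursion is
that of Section \ref{main}. In this case $K'=0$, and $K$ has positive mean
exactly when the machine halts. Therefore $\pi(0)\le2/(W+5)$ if and only if the
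machine does not halt, and Theorem \ref{halting} applies. \qed

\section{Conclusions}\label{conclusions}
The undecidability of $\pi(0)\le r$ follows from the halting problem and a
single drift computation, which both verifies the Lyapunov condition and
expresses $\pi(0)$ through the probability of the halting states. Variants of
the same walk cover large deviation rates and walks in which all states
communicate. We have not revisited the application to queueing systems in
\cite{source}, which rests on a separate encoding from \cite{stability}. As in
those papers, the dimension of the walk grows with the machine, so our argument
does not address the problem in a fixed dimension.

\end{document}
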